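\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sP}{\mathfrak{sP}}
\newcommand{\Lor}{\mathfrak{L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Oph}{{\cal O}_{\rm ph}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sfH}{\mathsf{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf $ $ \\ $ $ \\
Cohomology of the light cone and the obstacle\\[4pt]
to covariance of vertex operators}
\vskip 2cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
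\end{center}

\begin{abstract}
Exact covariance of massless Type II pure spinor vertex operators is obstructed by a
cohomology class, of which only the Lorentz projection has been computed. We compute the
whole class and relate it to the first cohomology of the bundle of polarizations over the
complex light cone. This proves that it is nonzero and, on the SUGRA fields, unique up to
scale. We then measure the failure of covariance. In any translation-invariant gauge, the
residual gauge transformations grow at least like functions of eight variables. In a
Poincar\'e-invariant gauge the number is nine. Both bounds are attained by supersymmetric
gauges. We also determine on which subrepresentations a covariant vertex exists.
\end{abstract}
\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}\label{Introduction}

In the pure spinor formalism \cite{BH}, a massless state of the Type II superstring in flat
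space is represented by a function of the superspace coordinates $x,\theta_L,\theta_R$ and of
two commuting ghosts, which obey
$(\lambda_L\Gamma^m\lambda_L)=(\lambda_R\Gamma^m\lambda_R)=0$. Such functions form a complex
with the differential:
\begin{equation}
Q=\lambda_L^{\alpha}{\partial\over\partial\theta_L^{\alpha}}
+\lambda_R^{\hat\alpha}{\partial\over\partial\theta_R^{\hat\alpha}}
+{1\over 2}\left(\lambda_L\Gamma^m\theta_L+\lambda_R\Gamma^m\theta_R\right){\partial\over\partial x^m}
\end{equation}
We work over $\C$, and treat Types IIA and IIB together. Unless stated otherwise, functions
are polynomial in $x$. Let $C^n$, $Z^n$, $B^n$ and $H^n$ be the cochains, cocycles, coboundaries
and cohomology at ghost number $n$. The states are the elements of $H^2$:
\begin{equation}
0\longrightarrow B^2\longrightarrow Z^2\longrightarrow H^2\longrightarrow 0
\label{Sequence}
\end{equation}
We write $\s$ for the $N=2$ algebra of supersymmetries and translations, $\Lor$ for the Lorentz
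algebra, and $\sP=\Lor\ltimes\s$. A \emph{covariant vertex} on an $\s$-subrepresentation
$S\subset H^2$ is a lift $S\to Z^2$ commuting with $\s$.

Mikhailov \cite{M23}, developing \cite{M09}, located the obstacle to a covariant vertex in a class:
\begin{equation}
\Psi\;\in\;H^2(\s,\cO\otimes\sP)^{\Lor}
\label{IntroPsi}
\end{equation}
where $\cO$, the dual of $H^2$, is the space of local operators. He computed the coefficient of
the Lorentz generators in $\Psi$. The other components are not given in \cite{M23}, and the
nontriviality of $\Psi$ is asserted there but not derived. We obtain the following results.

\paragraph{1. The whole class.}
With numerical factors and some indices suppressed:
\begin{align}
\Psi\;\sim\;& c^mc^n\,\sfH_{mnp}\otimes t^p
\;+\;\left(c^mc^n\psi^L_{mn}+c^m\widehat F\Gamma_m\gamma_R+\gamma_L\gamma_L\chi_L\right)\otimes t^L
\nonumber\\
&+\left(c^mc^n\psi^R_{mn}+c^m\gamma_L\Gamma_m\widehat F+c^m\sfH_{mnp}\gamma_R\Gamma^{np}
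+\gamma_R\gamma_R\chi_R\right)\otimes t^R
\nonumber\\
&+\left(c^mc^nR_{mn\,pq}+\ldots\right)\otimes t^{[pq]}
\end{align}
Here $c,\gamma_L,\gamma_R$ are the ghosts of $\s$, and the $t$ are the generators of $\sP$. The
fields are the NSNS three-form $\sfH$, the gravitino curvatures $\psi$, the RR bispinor
$\widehat F$, the dilatinos $\chi$ and the curvature $R$. The exact cocycle, with all its
components, is Eq.~(\ref{Table}). The new components are needed: on a constant dilatino the
Lorentz projection vanishes, but $\Psi$ does not.

\paragraph{2. Nontriviality and uniqueness.}
Let $\cC=\{p^2=0,\;p\neq 0\}$ be the complex light cone, and $\cE$ the algebraic vector bundle on
$\cC$ formed by the 256 polarizations. The class $\Psi$ defines a map of representations of $\sP$:
\begin{equation}
\overline\Psi\;:\;\sP^*\longrightarrow H^1(\cC,\cE)
\label{IntroMap}
\end{equation}
It is an isomorphism in Type IIB. In Type IIA it is injective with one-dimensional cokernel.
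The usual local operators of linearized SUGRA form the space $\Oph=H^0(\cC,\cE)$. There is a
natural map $\cO\to\Oph$ with finite-dimensional kernel and cokernel, and:
\begin{equation}
H^2(\s,\Oph\otimes\sP)^{\Lor}\;\mbox{ is one-dimensional, and is spanned by the image of }\Psi
\label{IntroUnique}
\end{equation}
This is proved in Section \ref{Spectral}.

\paragraph{3. Sharp bounds on the residual gauge freedom.}
A \emph{gauge} is a linear subspace $Z'\subset Z^2$ which maps onto $H^2$. Its residual gauge
transformations are $B'=Z'\cap B^2$. Let $b(N)$ be the dimension of the space of those elements
of $B'$ which have degree less than $N$ in $x$. For translation-invariant $Z'$, the function
$b(N)$ is a polynomial at large $N$. Call its degree $D(Z')$, so that $B'$ grows like the space of
polynomials in $D(Z')$ variables. Non-splitting of (\ref{Sequence}) only says that $B'\neq 0$ in
an invariant gauge. We prove in Section \ref{Residual} that:
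\begin{equation}
\min_{Z'\ \mbox{\scriptsize translation-invariant}}D(Z')=8\;,\qquad
\min_{Z'\ \mbox{\scriptsize Poincar\'e-invariant}}D(Z')=9
\label{IntroBounds}
\end{equation}
The first minimum is attained by an $\s$-invariant gauge, and the second by an $\sP$-invariant one.

\paragraph{4. Subrepresentations.}
Allow finite sums of polynomials multiplied by exponentials $e^{k\cdot x}$. Then an
$\s$-subrepresentation of the states has a covariant vertex if and only if it contains no nonzero
polynomial state. The restriction of $\Psi$ to every nonzero subrepresentation of polynomial
states is nonzero. This is proved in Section \ref{Subrepresentations}.

\bigskip
We use the Lie algebraic description of the BRST complex from \cite{MS09,M12,M23}. The reduction
to two super-Maxwell complexes was used in \cite{M14} to compute the Type IIB cohomology. The
symmetry bicomplex has recently been studied for $AdS_5\times S^5$ in \cite{FM}. Our additional
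tool is local cohomology in momentum space. The vanishing argument of Section \ref{Spectral} is
modelled on the acyclicity lemma of Peskine and Szpiro \cite{PS}. Bott's theorem was applied in
\cite{MS09} to the space of pure spinors; we apply it to the space of null momenta.

Several features of the answer are familiar from other settings. The components of $\Psi$ have
the form of the linearized torsion and curvature of Type II superspace \cite{BH,Wulff}. Cocycles
pairing a finite-dimensional module with a module of curvatures are standard in unfolded field
equations \cite{Skvortsov}, and such modules were described as BRST cohomology in \cite{AGT}. The
bound $D\geq 9$ is an algebraic counterpart of Weinberg's observation that polarization tensors
are not Lorentz covariant \cite{Weinberg}. Light-cone vertices of the open string at nonzero
momentum were constructed in \cite{Jusinskas,BJ}, and the splitting of Section
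\ref{sec:Splitting} is an abstract relative of that gauge choice.

We begin by fixing notations and recalling the known facts which we need.

\section{SUGRA algebra and dual BRST complex}\label{Algebra}

\subsection{SUGRA algebra}\label{sec:SUGRAAlgebra}

Let $L$ be the Lie superalgebra with odd generators $\nabla_\alpha$ and relations
$\{\nabla_\alpha,\nabla_\beta\}=\Gamma^m_{\alpha\beta}\square_m$. It is graded by \emph{weight},
with $\nabla_\alpha$ of weight one. Its components of weights $2,3,4$ have bases $\square_m$,
$W^\alpha$, $F_{mn}$, and the subalgebra $L_{\geq 2}$ is generated by $\square_m$ and $W^\alpha$
\cite{MS03,MS09}. With $\Gamma^m\Gamma^n+\Gamma^n\Gamma^m=2\eta^{mn}$:
\begin{equation}
[\nabla_\alpha,\square_m]=(\Gamma_mW)_\alpha\;,\quad
[\square_m,\square_n]=F_{mn}\;,\quad
\{\nabla_\alpha,W^\beta\}={1\over 4}(\Gamma^{mn})_\alpha{}^\beta F_{mn}
\label{Relations}
\end{equation}
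The SUGRA algebra $\g$ is the direct sum of a left and a right copy of $L$. The ideal
$\h\subset\g$ is spanned by $\Delta_m=\square^L_m-\square^R_m$ and all elements of weight
$\geq 3$. Then $\g/\h=\s$. We abbreviate $H_q=H_q(\h,\C)$. These are representations of $\sP$.

On the left copy $\Delta_m$ acts as $\square^L_m$, and on the right copy as $-\square_m^R$.
Therefore $[\h,\h]$ contains everything of weight $\geq 5$. Its only elements of lower weight are:
\begin{equation}
[\Delta_m,\Delta_n]=F^L_{mn}+F^R_{mn}
\label{DeltaDelta}
\end{equation}
It follows that:
\begin{equation}
H_1=\mbox{span}\left(\Delta_m,\;W_L,\;W_R,\;F^L_{mn}\right)\;,\qquad \dim H_1=87
\label{H1}
\end{equation}
This is the coadjoint representation $\sP^*$ \cite{M12,M23}. It is generated by the $\Delta_m$,
and contains no Lorentz scalars. Also, the only elements of $\Lambda^2\h$ of weight $\leq 4$ are
$\Delta_m\wedge\Delta_n$, and the commutator (\ref{DeltaDelta}) is injective on them. Therefore:
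\begin{equation}
H_2\;\mbox{ vanishes in weights }\leq 4
\label{LowWeights}
\end{equation}

\subsection{Dual complex}

Give weight one to $\lambda$ and $\theta$, and weight two to $x$. Then $Q$ preserves the weight.
Let $(K_\bullet,\partial)$ be the graded dual of $C^\bullet$, where the dual of a space of weight
$w$ is again said to have weight $w$. We have:
\begin{equation}
K_n=U\s\otimes({\cal A}^n)^*
\end{equation}
where ${\cal A}^n$ is the space of polynomials of degree $n$ in the two pure spinors. This is a
free $U\s$-module of finite rank. The algebra $\cal A$ is Koszul \cite{GKR}, with Koszul dual
$U\g$. This means \cite{M12,M23} that $K=U\s\otimes_{U\g}{\cal F}$, where $\cal F$ is a free
resolution of the trivial $U\g$-module. In particular the homology of $K$ is $H_q$, and $\cO=H_2$.

The translations $p_m$ have weight two. They generate a central subalgebra:
\begin{equation}
P=\C[p_0,\ldots,p_9]\subset U\s\;,\qquad \m=(p_0,\ldots,p_9)
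\end{equation}
Each $K_n$ is also free of finite rank over $P$.

\subsection{Obstacle as an extension class}

Put $\cZ=K_2/\partial K_3$ and $\cB=\partial K_2$. They are dual to $Z^2$ and $B^2$. There are two
exact sequences:
\begin{align}
&0\longrightarrow\cO\longrightarrow\cZ\longrightarrow\cB\longrightarrow 0
\label{First}\\
&0\longrightarrow\cB\longrightarrow\ker(\partial:K_1\to K_0)\longrightarrow H_1\longrightarrow 0
\label{Second}
\end{align}
In \cite{M23} the obstacle is defined as $d_2$ of the identity map of $H^2$. By the definition of
$d_2$, this is the Yoneda class of $0\to H^1\to C^1/B^1\to Z^2\to H^2\to 0$. Its restriction to
$S\subset H^2$ vanishes if $S$ has a covariant vertex. The dual four-term sequence is obtained by
splicing (\ref{First}) and (\ref{Second}). Thus, up to an overall sign, $\Psi$ is the class of
this splice in:
\begin{equation}
\Ext^2_{\s}(H_1,\cO)=H^2(\s,\cO\otimes\sP)
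\end{equation}

\section{BRST complex on the light cone}\label{Cone}

\subsection{Component fields}

We have $K=K^L\otimes_PK^R$, where $K^L$ and $K^R$ are dual to the pure spinor complexes of the
super-Maxwell theory. Such a complex is equivalent to the BV complex of the component fields
\cite{B01,MS03,EHSW}. Precisely, $K^L$ is homotopy equivalent, as a Lorentz-equivariant complex of
graded $P$-modules, to:
\begin{equation}
P\;\xleftarrow{\;(p,\,0)\;}\;P^{10}\oplus P^{16}
\;\xleftarrow{\;(p^2\eta_{mn}-p_mp_n)\,\oplus\,p_m\Gamma^m\;}\;P^{10}\oplus P^{16}
\;\xleftarrow{\;(p,\,0)\;}\;P
\label{Components}
\end{equation}
The terms have homological degrees $0,1,2,3$. Their generators have weights $0$; $2,3$; $6,5$;
$8$. Consequently:
\begin{equation}
K\;\mbox{ is homotopy equivalent to a complex of free $P$-modules in degrees }0,\ldots,6
\label{LengthSix}
\end{equation}

\subsection{Bundle of polarizations}

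Consider $P$-modules as sheaves on the momentum space, and restrict them to $p\neq 0$. There the
leftmost map in (\ref{Components}) is surjective, and the rightmost is the inclusion of a
subbundle. After cancelling them, the bosonic part becomes the map of bundles
$\C^{10}/\C p\to p^\perp$ given by $a\mapsto p^2a-(p\cdot a)p$. Both this map and $p_m\Gamma^m$ are
invertible when $p^2\neq 0$, hence injective as maps of sheaves. Their cokernels are annihilated
by $p^2$, and have fibers of dimension 8 at all points of $\cC$.

Therefore at $p\neq 0$ the only homology of $K^L$ is in degree one. It is a vector bundle $\cM_L$
on $\cC$, with the fiber:
\begin{equation}
(p^\perp/\C p)\;\oplus\;\mbox{coker}(p_m\Gamma^m)
\label{Fiber}
\end{equation}
The same holds for $K^R$, so $H_q$ restricts to $\Tor^P_{q-2}(\cM_L,\cM_R)$. The module $P/(p^2)$
has only two nonzero $\Tor$ groups with itself, namely $\Tor_0=P/(p^2)$ and
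$\Tor_1=(p^2)/(p^2)^2$. Put $\cE=\cM_L\otimes\cM_R$. We obtain:
\begin{equation}
H_2|_{p\neq 0}=\cE\;,\qquad H_3|_{p\neq 0}=\cE\langle 4\rangle
\label{Sheaves}
\end{equation}
where $\langle 4\rangle$ raises all weights by four. These identifications are natural in $\cM_L$
and $\cM_R$, so they commute with $\sP$. All other $H_q$ are supported at $p=0$, and hence
finite-dimensional.

\subsection{Bott's theorem}\label{sec:Bott}

The cohomology $H^i(\cC,\cE)$ is the sum of the cohomologies of all twists of $\cE$ on the quadric
$\cC/\C^\times$, which is a homogeneous space of $Spin(10)$. An irreducible homogeneous bundle on
it is labelled by $(n|\mu)$. Here $\mu=(\mu_1,\ldots,\mu_4)$ is a highest weight of $Spin(8)$, and
$n\in\mu_1+\mathbb{Z}$ is the twist.

Each summand in (\ref{Fiber}) is irreducible under $Spin(8)$. The corresponding bundles are
$(n|1,0,0,0)$ and $(n|\frac12,\frac12,\frac12,\pm\frac12)$, and their sections have weight $2+2n$.
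For example, $F_{mn}$ appears at $n=1$ and $W$ at $n=\frac12$. So $\cE$ is a direct sum of
irreducible bundles, and $(n|\mu)$ contributes in weight $4+2n$. The values of $\mu$ are:
\begin{equation}
\begin{array}{ll}
\mbox{NSNS}: & (2,0,0,0),\;(1,1,0,0),\;(0,0,0,0)\\[2pt]
\mbox{NSR and RNS, each}: & (\frac32,\frac12,\frac12,\pm\frac12),\;(\frac12,\frac12,\frac12,\mp\frac12)\\[2pt]
\mbox{RR, Type IIB}: & (1,1,1,\pm1),\;(1,1,0,0),\;(0,0,0,0)\\[2pt]
\mbox{RR, Type IIA}: & (1,1,1,0),\;(1,0,0,0)
\end{array}
\label{List}
\end{equation}
where the signs are fixed by the chiralities.

By Bott's theorem \cite{Bott}, $(n|\mu)$ has cohomology in degree $i$ exactly when a Weyl group
element of length $i$ makes $(n,\mu)+(4,3,2,1,0)$ strictly dominant. In low degrees this gives:
\begin{equation}
\begin{array}{c|c|c}
& \mbox{nonzero when} & \mbox{highest weight under }\Lor\\ \hline
H^0 & \mu_1\leq n & (n,\mu_1,\mu_2,\mu_3,\mu_4)\\
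H^1 & \mu_2\leq n+1\leq\mu_1-1 & (\mu_1-1,n+1,\mu_2,\mu_3,\mu_4)\\
H^2 & \mu_3\leq n+2\leq\mu_2-1 & (\mu_1-1,\mu_2-1,n+2,\mu_3,\mu_4)
\end{array}
\end{equation}
The first line describes $\Oph=H^0(\cC,\cE)$. At $n=\mu_1$ we get the scalars, the dilatinos, the
field strengths of the forms and of the gravitinos, and the Weyl tensor. Larger $n$ give their
on-shell derivatives.

The second line requires $\mu_1>\mu_2$. In (\ref{List}) this selects the graviton with $n=-1,0$,
the two gravitinos with $n=-\frac12$, and the RR one-form with $n=-1$. Indicating the weights by
subscripts:
\begin{equation}
H^1(\cC,\cE)={\bf 10}_2\oplus{\bf 16}_3\oplus{\bf 16}'_3\oplus{\bf 45}_4
\qquad(\,\oplus\;{\bf 1}_2\;\mbox{ in Type IIA}\,)
\label{ConeH1}
\end{equation}
The third line requires $\mu_2>\mu_3$, which selects the two-forms with $n=-2$:
\begin{equation}
H^2(\cC,\cE)=({\bf 1}_0)^{\oplus\nu}\;,\qquad \nu=2\;\mbox{ in IIB},\quad\nu=1\;\mbox{ in IIA}
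\label{ConeH2}
\end{equation}

\section{Spectral sequence of local cohomology}\label{Spectral}

\subsection{Local cohomology}

The local cohomology $H^i_\m(M)$ of a $P$-module $M$ is the cohomology of the \v Cech complex:
\begin{equation}
\check C(M)\;:\quad M\longrightarrow\bigoplus_mM[p_m^{-1}]\longrightarrow
\bigoplus_{m<n}M[p_m^{-1}p_n^{-1}]\longrightarrow\ldots
\end{equation}
We need three standard facts \cite{BS}. First, $H^i_\m(P)=0$ unless $i=10$. Second, for finitely
generated $M$, local cohomology does not change under completion at $\m$. Third:
\begin{align}
&0\to H^0_\m(M)\to M\to H^0(\{p\neq0\},M)\to H^1_\m(M)\to 0
\label{FourTerm}\\
&H^{i+1}_\m(M)=H^i(\{p\neq 0\},M)\quad\mbox{for }i\geq 1
\nonumber
\end{align}
If $M$ is a representation of $\sP$, then so is $\check C(M)$, because $\s$ commutes with $P$ and
$\Lor$ acts on $P$ by derivations. By (\ref{Sheaves}), for $i\geq 1$:
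\begin{equation}
H^{i+1}_\m(\cO)=H^{i+1}_\m(\Oph)=H^i(\cC,\cE)\;,\qquad H^{i+1}_\m(H_3)=H^i(\cC,\cE)\langle4\rangle
\label{LocalIsCone}
\end{equation}
Also $H^0_\m(\Oph)=H^1_\m(\Oph)=0$, by (\ref{FourTerm}).

We define $\overline\Psi$ as the composition of the connecting maps of (\ref{Second}) and
(\ref{First}):
\begin{equation}
\overline\Psi\;:\;H_1=H^0_\m(H_1)\longrightarrow H^1_\m(\cB)\longrightarrow H^2_\m(\cO)=H^1(\cC,\cE)
\label{DefMap}
\end{equation}
Such a composition depends only on the Yoneda class. Explicitly, a cycle $y\in K_1$ can be
written as $y=\partial z_m$ on each chart $p_m\neq0$, and $\overline\Psi(y)$ is the \v Cech cocycle
$z_m-z_n$.

\subsection{Vanishing of the total cohomology}

Consider the bicomplex $\check C(K)$. It has finitely many columns, so both of its spectral
sequences converge. By (\ref{LengthSix}), and because a free module has local cohomology only in
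degree 10, the total cohomology vanishes in degrees less than $10-6=4$. Computing the homology of
$K$ first, we get:
\begin{equation}
E_2^{i,-q}=H^i_\m(H_q)\;,\qquad d_r:E_r^{i,-q}\to E_r^{i+r,-q-r+1}\;,\qquad
E_\infty^{i,-q}=0\;\mbox{ for }i-q<4
\end{equation}
For $q\neq2,3$ only the entry with $i=0$ can be nonzero. For $q\geq 4$ no differential can enter
or leave this entry, so $H_q=0$. The second page therefore begins as follows:
\begin{equation}
\begin{array}{c|cccc}
& i=0 & i=1 & i=2 & i=3\\ \hline
q=0 & \C & 0 & 0 & 0\\
q=1 & H_1 & 0 & 0 & 0\\
q=2 & H^0_\m(\cO) & H^1_\m(\cO) & H^1(\cC,\cE) & H^2(\cC,\cE)\\
q=3 & H^0_\m(H_3) & H^1_\m(H_3) & H^1(\cC,\cE)\langle4\rangle & H^2(\cC,\cE)\langle4\rangle
\end{array}
\end{equation}
None of these entries can survive.

The differential $d_2$ on $H_1$ is, up to sign, the map $y\mapsto z_m-z_n$, that is
$\overline\Psi$. Its kernel must be mapped injectively by $d_3$ into a quotient of
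$H^2(\cC,\cE)\langle4\rangle$. By (\ref{ConeH2}) the target consists of Lorentz scalars, and $H_1$
has none. We conclude that \emph{$\overline\Psi$ is injective}. The space (\ref{ConeH1}) has
dimension 87 in Type IIB and 88 in Type IIA. This proves the statements made about
(\ref{IntroMap}).

In particular $\Psi\neq0$. The Lorentz projection of $\Psi$ is its restriction to the submodule of
$H_1$ spanned by $F^L_{mn}$, so it is nonzero as well.

\subsection{Nonphysical states}\label{sec:Nonphysical}

The entries $H^0_\m(H_3)$ and $H^1_\m(H_3)$ meet no differentials, so they vanish. By
(\ref{FourTerm}) this means that $H_3=\Oph\langle4\rangle$. The next two entries of the last row
can only cancel against $H^0_\m(\cO)$ and $H^1_\m(\cO)$, so the two maps $d_2$ between them are
isomorphisms. Substituting into (\ref{FourTerm}):
\begin{equation}
0\longrightarrow\cT\longrightarrow\cO\longrightarrow\Oph\longrightarrow({\bf 1}_4)^{\oplus\nu}\longrightarrow0\;,
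\qquad \cT\simeq H^1(\cC,\cE)\langle4\rangle
\label{Comparison}
\end{equation}
The cokernel consists of the undifferentiated scalars. The kernel $\cT$ is dual to the
nonphysical states; its extra scalar in Type IIA has the quantum numbers of the Romans mass. In
Type IIB, these phenomena and the description of $H_3$ agree with \cite{M12,M14}. They have
analogues in AdS \cite{FM}.

We will use that $\cT$ has only the weights $6,7,8$. Since $p^2$ annihilates $\Oph$, we have
$p^2\cO\subset\cT$. But by (\ref{LowWeights}) the weights of $p^2\cO$ are at least 9. Therefore:
\begin{equation}
p^2\cO=0
\label{OnShell}
\end{equation}

As a check, the Euler characteristic of $K$ can be read from (\ref{Components}):
\begin{align}
&{(1-10t^2-16t^3+16t^5+10t^6-t^8)^2\over(1-t^2)^{10}}
\nonumber\\
&\quad=1-10t^2-32t^3-45t^4+32t^5+396t^6+1440t^7+3861t^8+\ldots
\end{align}
In Type IIB and in weights $5,6,7,8$, the dimensions of $\Oph$ are $32$, $386$, $1408$, $3818$.
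Those of $\cT$ are $0,10,32,45$, and those of $H_3$ are $0,0,0,2$. Adding the first two lists and
subtracting the third, we reproduce the series.

\subsection{Uniqueness of the obstacle}\label{sec:Uniqueness}

Suppose that some $p_m$ acts invertibly on an $\s$-module $M$. Since $p_m$ is central and acts
nilpotently on $H_1$, it acts on $\Ext_\s^\bullet(H_1,M)$ both invertibly and nilpotently. So
these groups vanish. This applies to all terms of $\check C(\Oph)$ except the first. Hence there
is a Lorentz-equivariant spectral sequence:
\begin{equation}
\Ext^j_\s\left(H_1,H^i_\m(\Oph)\right)\;\Rightarrow\;\Ext_\s^{i+j}(H_1,\Oph)
\end{equation}
Its rows $i=0,1$ are zero. Therefore:
\begin{equation}
H^2(\s,\Oph\otimes\sP)^\Lor=\Hom_{\sP}\left(H_1,H^1(\cC,\cE)\right)
\end{equation}
A map on the right hand side is determined by its values on the generators $\Delta_m$, and the
vector representation occurs in (\ref{ConeH1}) once. So this space is at most one-dimensional.
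The image of $\Psi$ is nonzero, because its composition of connecting maps is still
$\overline\Psi$, by (\ref{LocalIsCone}). This proves (\ref{IntroUnique}). We do not claim
uniqueness with $\cO$ in place of $\Oph$, since the finite-dimensional terms of
(\ref{Comparison}) can then contribute.

\section{Residual gauge transformations}\label{Residual}

\subsection{Lower bounds}

Let $Z'$ be a translation-invariant gauge. We do not assume that it is graded, so we use full
linear duals. These are modules over $\widehat P=\C[[p]]$. The full duals of $H^2$ and $Z^2$ are
the completions $\widehat\cO$ and $\widehat\cZ$. Let $\cZ'$ and $\cB'$ be the duals of $Z'$ and
$B'$. They are quotients of $\widehat\cZ$, hence finitely generated, and:
\begin{equation}
0\longrightarrow\widehat\cO\longrightarrow\cZ'\longrightarrow\cB'\longrightarrow0
\label{GaugeSequence}
\end{equation}
A function has degree less than $N$ in $x$ exactly when it is annihilated by $\m^N$. Therefore
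$b(N)=\dim\cB'/\m^N\cB'$. This is the Hilbert-Samuel function. At large $N$ it is a polynomial,
whose degree $D(Z')$ is the dimension of the support of $\cB'$ \cite[Theorem 13.4]{Matsumura}.

By its definition (\ref{DefMap}), the image of $\overline\Psi$ goes to zero in $H^2_\m(\cZ)$. The
inclusion $\widehat\cO\to\cZ'$ factors through $\widehat\cZ$. Since $\overline\Psi\neq0$:
\begin{equation}
H^2_\m(\widehat\cO)\longrightarrow H^2_\m(\cZ')\quad\mbox{is not injective}
\label{NotInjective}
\end{equation}

Suppose that $\cB'$ is zero or has support of dimension $\leq7$. We will show that
(\ref{GaugeSequence}) then splits over $Y=\mbox{Spec}\,\widehat P\setminus\{\m\}$. We use
Ischebeck's theorem \cite[Theorem 17.1]{Matsumura}: for nonzero finitely generated modules over a
Noetherian local ring, $\Ext^i(M',M)=0$ when $i<\mbox{depth}\,M-\dim M'$.

Let $\mathfrak q\in Y$ belong to the supports of both $\widehat\cO$ and $\cB'$, and let
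$e=\dim\widehat P/\mathfrak q$. By (\ref{Sheaves}), $\widehat\cO_{\mathfrak q}$ is free over the
local ring of the hypersurface $p^2=0$. So its depth is $9-e$. On the other hand,
$\dim\cB'_{\mathfrak q}\leq7-e$. Thus the local $\Ext^0$ and $\Ext^1$ from $\cB'$ to $\widehat\cO$
vanish at every point of $Y$. This means that local splittings exist and are unique, so they glue.
But $H^2_\m(-)=H^1(Y,-)$, and a splitting over $Y$ contradicts (\ref{NotInjective}). Therefore:
\begin{equation}
D(Z')\geq8
\end{equation}

Now let $Z'$ be also Lorentz-invariant. The support of $\bigoplus_N\m^N\cB'/\m^{N+1}\cB'$ is then
a closed Lorentz-invariant cone in $\C^{10}$, of dimension $D(Z')$. The only such cones are the
origin, the light cone and the whole space. Therefore $D(Z')\geq9$.

\subsection{Splitting away from a hyperplane}\label{sec:Splitting}

Let $\ell$ be a nonzero linear combination of the $p_m$, for example $p^+$. It acts nilpotently on
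$H_0$ and $H_1$. After inverting $\ell$ we therefore get an exact sequence of graded
$U\s[\ell^{-1}]$-modules:
\begin{equation}
0\longrightarrow\cB[\ell^{-1}]\longrightarrow K_1[\ell^{-1}]\longrightarrow K_0[\ell^{-1}]\longrightarrow0
\end{equation}
The last two terms are free. So $\cB[\ell^{-1}]$ is a direct summand of $K_1[\ell^{-1}]$, and is
projective. It follows that (\ref{First}) splits after inverting $\ell$. In other words, there is
a weight-preserving map of $\s$-modules:
\begin{equation}
r\;:\;\cZ\longrightarrow\cO[\ell^{-1}]
\label{Retraction}
\end{equation}
whose restriction to $\cO$ is the localization map. The kernel of this restriction is $\cT$.
Indeed, $\ell$ is nilpotent on $\cT$, and it is injective on sections of a vector bundle over the
irreducible variety $\cC$.

\subsection{Optimal gauges}

Let ${\cal N}\subset\cZ$ be a graded submodule with ${\cal N}\cap\cO=0$. Then its annihilator
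$Z'\subset Z^2$ is a gauge, and $D(Z')$ is the dimension of the support of $\cZ/({\cal N}+\cO)$.

\paragraph{Supersymmetric gauge with $D=8$.}
Let $\cal N$ be the part of $\ker r$ of weight $\geq9$. It is an $\s$-submodule. It meets $\cO$
trivially, because the weights of $\cT$ are at most 8. Since $(\ker r)/{\cal N}$ is
finite-dimensional, $\cZ/({\cal N}+\cO)$ maps onto $r(\cZ)/r(\cO)$ with finite-dimensional kernel.
The module $r(\cZ)/r(\cO)$ is annihilated by $p^2$. Being finitely generated, it is also
annihilated by a power of $\ell$. Its support lies in $\{p^2=\ell=0\}$, so $D\leq8$.

\paragraph{Super-Poincar\'e invariant gauge with $D=9$.}
Let ${\cal N}=p^2\cZ$. Then $Z'$ consists of the vertex operators annihilated by
$\partial^m\partial_m$. Suppose that $z\in\cZ$ and $p^2z\in\cO$. The module $\cZ/\cO=\cB$ is
torsion-free, being contained in $K_1$. So $z\in\cO$, and $p^2z=0$ by (\ref{OnShell}). Thus
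${\cal N}\cap\cO=0$. The quotient $\cZ/({\cal N}+\cO)$ is supported on $p^2=0$, so $D\leq9$.

\bigskip
Together with the lower bounds, this proves (\ref{IntroBounds}).

\section{Covariant vertex on a subrepresentation}\label{Subrepresentations}

In this section the complex is $\bigoplus_ke^{k\cdot x}C^\bullet$, where $k\in\C^{10}$. The
summands are the generalized eigenspaces of translations. Any $\s$-subrepresentation $S$ of the
cohomology is a sum $\bigoplus_kS_k$ of such eigenspaces, and a covariant vertex has to preserve
them. So we can consider each $k$ separately.

\subsection{Nonzero momentum}

For $k\neq 0$, choose $\ell$ which acts invertibly on $E=e^{k\cdot x}\C[x]$. A superfield is
determined by the values of its supersymmetry variations at $\theta=0$. This identifies
$e^{k\cdot x}C^\bullet$ with $\Hom_P(K,E)=\Hom_P(K[\ell^{-1}],E)$. The cocycles of ghost number two
are $\Hom_P(\cZ,E)$. The coboundaries are all of $\Hom_P(\cB,E)$, because $\cB[\ell^{-1}]$ is a
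direct summand of $K_1[\ell^{-1}]$. The map (\ref{Retraction}) gives an $\s$-invariant
decomposition:
\begin{equation}
\Hom_P(\cZ,E)=\Hom_P(\cO,E)\oplus\Hom_P(\cB,E)
\end{equation}
This is a covariant vertex for all states with the given $k$.

\subsection{Zero momentum}\label{sec:ZeroMomentum}

On polynomials $\s$ lowers the weight. So a nonzero $S_0$ contains a nonzero $\s$-invariant state
$\Phi$. It is enough to prove that $\Psi$ is nonzero on $\C\Phi$.

Consider the symmetry bicomplex $C^i(\s,C^j)$ of \cite{M09,M23}, with
$E_2^{i,j}=H^i(\s,H^j)$. The restriction of $\Psi$ to $\C\Phi$ is, up to sign, the image of $\Phi$
under:
\begin{equation}
d_2\;:\;(H^2)^\s\longrightarrow H^2(\s,H^1)
\label{D2OnInvariants}
\end{equation}
We will show that this map is injective. Give weight one to the ghosts $\gamma$ and weight two to
$c$. All differentials then preserve the weight. By (\ref{LowWeights}) we only need the weights
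$w\geq5$.

Since $C^j$ is dual to a free $U\s$-module, $H^i(\s,C^j)$ vanishes for $i>0$ and equals
${\cal A}^j$ for $i=0$. So the total cohomology in degree two has weight two. In weight $w\geq5$,
the kernel of (\ref{D2OnInvariants}) must therefore be mapped injectively by $d_3$ into a quotient
of $H^3(\s,\C)$.

The 3-cochains of weight $\geq5$ are of the types $c^2\gamma$ and $c^3$. The differential is
proportional to $(q_L^m+q_R^m)\,\partial/\partial c^m$, where $q^m_L=\gamma_L\Gamma^m\gamma_L$ and
$q_R^m=\gamma_R\Gamma^m\gamma_R$. It is injective on the type $c^3$, because the ten quadrics are
linearly independent. A cocycle $c^mc^n\left(a_{mn}(\gamma_L)+a'_{mn}(\gamma_R)\right)$ satisfies:
\begin{equation}
(q_L^m+q_R^m)\left(a_{mn}(\gamma_L)+a'_{mn}(\gamma_R)\right)=0
\end{equation}
The terms of the type $\gamma_L\gamma_R^2$ give $q_R^ma_{mn}(\gamma_L)=0$, so $a=0$. In the same
way $a'=0$. Thus $H^3(\s,\C)$ vanishes in weights $\geq5$, and (\ref{D2OnInvariants}) is injective.
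This completes the proof of the fourth result.

\section{Computations}\label{Computations}

Here we find an explicit cocycle for $\Psi$. To avoid signs, we multiply odd generators by
anticommuting parameters, so that all Lie algebra elements are even.

\subsection{General formula}

For $y,y'\in\h$ put $\delta(y\wedge y')=[y,y']$. Then $\cO=H_2$ is the kernel of $\delta$ modulo
the boundaries $[y,y']\wedge y''+\mbox{cyclic}$. Equality modulo boundaries is denoted $\equiv$.
A dot denotes the adjoint action of $\g$ on $\Lambda^2\h$.

Choose linear sections $s:\s\to\g$ and $j:H_1\to\h$. For $X,X'\in\s$ and $\xi\in H_1$, define
$\sigma$ and choose a bilinear $\omega(X,\xi)\in\Lambda^2\h$ so that:
\begin{equation}
\sigma(X,X')=[sX,sX']-s[X,X']\;,\qquad\delta\omega(X,\xi)=[sX,j\xi]-j(X\xi)
\label{DefOmega}
\end{equation}
We claim that the obstacle is represented by:
\begin{align}
\Psi(X,X')\xi\;=\;&\Big(sX\cdot\omega(X',\xi)+\omega(X,X'\xi)-(X\leftrightarrow X')\Big)
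\nonumber\\
&-\omega([X,X'],\xi)-\sigma(X,X')\wedge j\xi
\label{General}
\end{align}
This is the prescription of the mixed complex of \cite{M23}. We now prove that it computes the
extension class.

Any two free resolutions are homotopy equivalent. So we may replace $K$ with the
Chevalley-Eilenberg complex $U\s\otimes\Lambda^\bullet\g$, which contains
$1\otimes\Lambda^\bullet\h$ as a quasi-isomorphic subcomplex. We omit $1\otimes$ from the
notation. For $y\in\h$ and $\omega\in\Lambda^2\h$, we have $\partial\omega=-\delta\omega$ and:
\begin{align}
\partial(sX\wedge y)=\;&X\otimes y-[sX,y]
\nonumber\\
\partial(sX\wedge\omega)=\;&X\otimes\omega-sX\cdot\omega+sX\wedge\delta\omega
\label{CE}\\
\partial(sX\wedge sX'\wedge y)=\;&\Big(X\otimes sX'\wedge y+sX\wedge[sX',y]-(X\leftrightarrow X')\Big)-[sX,sX']\wedge y
\nonumber
\end{align}
Put $\Omega(X,\xi)=sX\wedge j\xi-\omega(X,\xi)$. The first line of (\ref{CE}) gives
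$\partial\Omega(X,\xi)=X\otimes j\xi-j(X\xi)$, which is the cocycle of the extension
(\ref{Second}). The Yoneda class is therefore the coboundary of $\Omega$:
\begin{equation}
\Big(X\Omega(X',\xi)+\Omega(X,X'\xi)-(X\leftrightarrow X')\Big)-\Omega([X,X'],\xi)
\label{Yoneda}
\end{equation}
By the second line of (\ref{CE}) and by (\ref{DefOmega}), modulo the image of $\partial$:
\begin{align}
X\Omega(X',\xi)+\Omega(X,X'\xi)\;\equiv\;&X\otimes sX'\wedge j\xi+sX\wedge[sX',j\xi]
\nonumber\\
&-sX\cdot\omega(X',\xi)-\omega(X,X'\xi)
\end{align}
After antisymmetrization, the third line of (\ref{CE}) turns the first two terms into
$[sX,sX']\wedge j\xi$. So (\ref{Yoneda}) is minus (\ref{General}), as claimed.

\subsection{Choice of sections}

The letters $u,v,a,b$ denote vectors, and $f$ a bivector. The letters $\epsilon$ and $w$ denote
elements of weights one and three of the left copy of $L$. Their hatted versions belong to the
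right copy. We put:
\begin{align}
&u_L=u^m\square_m^L\;,\quad u_R=u^m\square_m^R\;,\quad\Delta_u=u_L-u_R\;,\quad
w_{\epsilon u}=[\epsilon,u_L]\;,\quad\hat w_{\hat\epsilon u}=[\hat\epsilon,u_R]
\nonumber\\
&F^L_{ab}=[a_L,b_L]\;,\quad F^R_{ab}=[a_R,b_R]\;,\quad\Delta^2_{ab}=\Delta_a\wedge\Delta_b
\end{align}
The expressions on the second line extend linearly from $a\wedge b$ to any $f$. We define
bivectors $\epsilon*w$, $\hat\epsilon*\hat w$ and vectors $z$, $\hat z$ by:
\begin{equation}
[\epsilon,w]=F^L_{\epsilon*w}\;,\quad[\hat\epsilon,\hat w]=F^R_{\hat\epsilon*\hat w}\;,\quad
[\epsilon,\epsilon']=z_L\;,\quad[\hat\epsilon,\hat\epsilon']=\hat z_R
\end{equation}

The computation becomes short if we give up the manifest symmetry between left and right. We take
$s(u)=u_R$, $s(\epsilon)=\epsilon$, $s(\hat\epsilon)=\hat\epsilon$, and let $j$ be given by the basis
(\ref{H1}). The nonzero components of $\sigma$ are:
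\begin{equation}
\sigma(u,v)=F^R_{uv}\;,\quad\sigma(u,\hat\epsilon)=-\hat w_{\hat\epsilon u}\;,\quad
\sigma(\epsilon,\epsilon')=\Delta_z
\end{equation}
Since $F^R=-F^L$ in $H_1$, the nonzero components of the action of $\s$ on $H_1$ are:
\begin{equation}
\epsilon\Delta_a=w_{\epsilon a}\;,\quad\hat\epsilon\Delta_a=-\hat w_{\hat\epsilon a}\;,\quad
u\Delta_a=F^L_{ua}\;,\quad\epsilon w=F^L_{\epsilon*w}\;,\quad
\hat\epsilon\hat w=-F^L_{\hat\epsilon*\hat w}
\end{equation}
Using (\ref{DeltaDelta}), we solve (\ref{DefOmega}) with only four nonzero components:
\begin{align}
&\omega(u,\Delta_a)=-\Delta^2_{ua}\;,&&\omega(u,\hat w)=-\Delta_u\wedge\hat w\;,
\nonumber\\
&\omega(\hat\epsilon,\hat w)=\Delta^2_{\hat\epsilon*\hat w}\;,&&
\omega(\epsilon,F^L_{ab})=\epsilon\cdot\Delta^2_{ab}=\Delta_a\wedge w_{\epsilon b}-\Delta_b\wedge w_{\epsilon a}
\end{align}

\subsection{The complete cocycle}

The NSNS three-form is the cycle:
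\begin{equation}
\sfH_{uab}=\Delta_u\wedge F^L_{ab}+\mbox{cyclic}\;\equiv\;-\left(\Delta_u\wedge F^R_{ab}+\mbox{cyclic}\right)
\label{DefH}
\end{equation}
The two expressions differ by the boundary of $\Delta_u\wedge\Delta_a\wedge\Delta_b$. We write
$\sfH_{u,f}$ for its linear extension to any bivector $f$. The following table gives
$\Psi(X,X')\xi$, with the rows labelled by $X,X'$ and the columns by $\xi$:
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&\Delta_a&w&\hat w&F^L_{ab}\\ \hline
u,v&\sfH_{uva}&w\wedge F^R_{uv}&-F^L_{uv}\wedge\hat w&F^L_{ab}\wedge F^R_{uv}\\
u,\epsilon&0&0&w_{\epsilon u}\wedge\hat w&w_{\epsilon b}\wedge F^R_{ua}-w_{\epsilon a}\wedge F^R_{ub}\\
u,\hat\epsilon&0&-w\wedge\hat w_{\hat\epsilon u}&-\sfH_{u,\,\hat\epsilon*\hat w}&-F^L_{ab}\wedge\hat w_{\hat\epsilon u}\\
\epsilon,\hat\epsilon&0&0&0&w_{\epsilon a}\wedge\hat w_{\hat\epsilon b}-w_{\epsilon b}\wedge\hat w_{\hat\epsilon a}\\
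\epsilon,\epsilon'&0&\tau&0&-\sfH_{zab}\\
\hat\epsilon,\hat\epsilon'&0&0&\hat\tau&0
\end{array}
\label{Table}
\end{equation}
where:
\begin{align}
\tau&=\epsilon\cdot\Delta^2_{\epsilon'*w}-\epsilon'\cdot\Delta^2_{\epsilon*w}-\Delta_z\wedge w
\nonumber\\
\hat\tau&=\hat\epsilon\cdot\Delta^2_{\hat\epsilon'*\hat w}-\hat\epsilon'\cdot\Delta^2_{\hat\epsilon*\hat w}+\Delta_{\hat z}\wedge\hat w
\label{Tau}
\end{align}
As in \cite{M23}, $F^L\wedge F^R$ is the curvature, $W_L\wedge F^R$ and $F^L\wedge W_R$ are the
gravitino curvatures, and $W_L\wedge W_R$ is the RR bispinor. The last column is the Lorentz
projection, which was computed in \cite{M23} with symmetric sections. The table holds in $\cO$, so
it also covers the nonphysical states.

To derive it, note that (\ref{DefH}) implies:
\begin{equation}
u_L\cdot\Delta^2_f=\Delta_u\wedge F^L_f-\sfH_{u,f}\;,\qquad
u_R\cdot\Delta^2_f\equiv-\Delta_u\wedge F^R_f-\sfH_{u,f}
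\end{equation}
The entries for which terms of (\ref{General}) have to be combined are:
\begin{align}
\Psi(u,v)\Delta_a&=-u_R\cdot\Delta^2_{va}+v_R\cdot\Delta^2_{ua}+\Delta_a\wedge F^R_{uv}
\nonumber\\
&\equiv2\sfH_{uva}+(\Delta_u\wedge F^R_{va}+\mbox{cyclic})\equiv\sfH_{uva}
\nonumber\\
\Psi(u,\epsilon)\Delta_a&=\epsilon\cdot\Delta^2_{ua}-\omega(\epsilon,F^L_{ua})=0
\nonumber\\
\Psi(u,\hat\epsilon)\Delta_a&=\hat\epsilon\cdot\Delta^2_{ua}+\Delta_u\wedge\hat w_{\hat\epsilon a}
+\hat w_{\hat\epsilon u}\wedge\Delta_a=0
\nonumber\\
\Psi(u,v)\hat w&=F^R_{uv}\wedge\hat w+\Delta_u\wedge[v_R,\hat w]-\Delta_v\wedge[u_R,\hat w]
\equiv-F^L_{uv}\wedge\hat w
\nonumber\\
\Psi(u,\hat\epsilon)\hat w&=u_R\cdot\Delta^2_{\hat\epsilon*\hat w}+\Delta_u\wedge F^R_{\hat\epsilon*\hat w}
\equiv-\sfH_{u,\,\hat\epsilon*\hat w}
\nonumber\\
\Psi(\epsilon,\hat\epsilon)\hat w&=\epsilon\cdot\Delta^2_{\hat\epsilon*\hat w}-\omega(\epsilon,F^L_{\hat\epsilon*\hat w})=0
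\nonumber\\
\Psi(\epsilon,\epsilon')\hat w&=-\omega(z,\hat w)-\Delta_z\wedge\hat w=0
\nonumber\\
\Psi(\epsilon,\epsilon')F^L_{ab}&=z_L\cdot\Delta^2_{ab}-\Delta_z\wedge F^L_{ab}=-\sfH_{zab}
\end{align}
In $\Psi(u,v)\hat w$ we used the boundary of $\Delta_u\wedge\Delta_v\wedge\hat w$. The last three
entries of the first column have weight four, and vanish by (\ref{LowWeights}). The entries
(\ref{Tau}) are just (\ref{General}) written out. For each remaining entry, at most one term of
(\ref{General}) is nonzero.

\subsection{Dilatino}

Write $\epsilon=\epsilon^\alpha\nabla^L_\alpha$ and $w=\rho_\gamma W_L^\gamma$. By (\ref{Relations}):
\begin{equation}
z^m=-(\epsilon\Gamma^m\epsilon')\;,\qquad
\Delta^2_{\epsilon*w}=-{1\over4}(\epsilon\Gamma^{mn}\rho)\,\Delta_m\wedge\Delta_n
\end{equation}
Substituting into (\ref{Tau}):
\begin{equation}
\tau=\epsilon^\alpha\epsilon'^\beta\rho_\gamma
\left(\Gamma^m_{\alpha\beta}\delta^\gamma_\delta-(\Gamma^{mn})_{(\alpha}{}^\gamma(\Gamma_n)_{\beta)\delta}\right)
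\Delta_m\wedge W_L^\delta
\end{equation}
Now use $\Gamma^{mn}=\eta^{mn}-\Gamma^n\Gamma^m$ and the Fierz identity
$\Gamma^n_{\sigma(\alpha}(\Gamma_n)_{\beta)\delta}=-\frac12\Gamma^n_{\alpha\beta}(\Gamma_n)_{\sigma\delta}$.
Only the Gamma-trace of $\Delta_m\wedge W_L$ remains:
\begin{equation}
\tau=\epsilon^\alpha\epsilon'^\beta\rho_\gamma
\left({1\over2}\Gamma^n_{\alpha\beta}(\Gamma_n\chi_L)^\gamma-\delta^\gamma_{(\alpha}\chi_{L\beta)}\right)\;,
\qquad\chi_{L\alpha}=\Gamma^m_{\alpha\beta}\,\Delta_m\wedge W_L^\beta
\label{Dilatino}
\end{equation}
The formula for $\hat\tau$ is the mirror image, with $\chi_R=-\Gamma^m\Delta_m\wedge W_R$.

The dilatinos $\chi_L,\chi_R$ are cycles by the Dirac equation. They are nonzero in $\cO$, since
they have weight five and $\Lambda^3\h$ starts at weight six. The states of weight five are
$\s$-invariant, by (\ref{LowWeights}). All entries of the last column of (\ref{Table}) have weight
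at least six, so the Lorentz projection vanishes on these states. By Section
\ref{sec:ZeroMomentum}, the whole class does not. It is carried there by $\tau$ and $\hat\tau$.

\subsection{The case of super-Maxwell theory}

Here the complex is $K^L$. Its zeroth homology is $\C$, and the local operators $\cO_1$ form its
first homology. The obstacle lies in $\Ext^2(\C,\cO_1)=H^2(\mathfrak{susy}_1,\cO_1)$, where
$\mathfrak{susy}_1$ is the $N=1$ algebra. A cocycle for it is given in \cite{M23}.

Since (\ref{Components}) has length three, the total cohomology of $\check C(K^L)$ vanishes in
degrees less than seven. As before, this forces the higher homology of $K^L$ to vanish, and the
spectral sequence has only two rows. It gives:
\begin{equation}
H^0_\m(\cO_1)=H^1_\m(\cO_1)=0\;,\qquad d_2\;:\;\C\stackrel{\simeq}{\longrightarrow}H^2_\m(\cO_1)
\end{equation}
So $\cO_1=H^0(\cC,\cM_L)$, and there are no nonphysical states. The argument of Section
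\ref{sec:Uniqueness} shows that $H^2(\mathfrak{susy}_1,\cO_1)$ is one-dimensional and is spanned
by the obstacle. Section \ref{Residual} applies with $\cZ=K^L_1/\partial K^L_2$,
$\cB=\partial K_1^L$ and $\cT=0$; now $\cB[\ell^{-1}]=K_0^L[\ell^{-1}]$ is free. The minimal values
of $D$ are again 8 and 9.

\end{document}
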